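\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\x{\mathbf{x}}
\newcommand\h{\mathbf{h}}
\newcommand\cL{\mathcal{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\ve{\varepsilon}
\newcommand\lo{\lessapprox}
\newcommand\go{\gtrapprox}
\newcommand\fc{(\mathbb{A})^{\mathrm{f\text{-}cov}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Faces of perfect cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the shapes of rectangles with integer sides and diagonal, those that occur as a face of a perfect cuboid are proved to have density zero. The proof is unconditional and places no restriction on the third edge.
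\end{abstract}

\maketitle

\section{Introduction}

Let $m>n>0$ be coprime integers of opposite parity, and put
$$
a=m^2-n^2,\qquad b=2mn,\qquad d=m^2+n^2 .
$$
This paper concerns the rational points on the smooth projective curve of genus $5$ with affine equations
\begin{equation}\label{eq:C}
C_{m,n}:\quad y_1^2=c^2+a^2,\quad y_2^2=c^2+b^2,\quad y_3^2=c^2+d^2 .
\end{equation}
There are sixteen trivial points, with $c=0$ or $c=\infty$. Further points exist precisely when the $a\times b$ rectangle is similar to a face of a \emph{perfect cuboid}, that is, a box whose edges, face diagonals and space diagonal are all integers. Whether such a box exists has been open since the eighteenth century. We do not decide this, but we show that almost every shape of face is impossible.

Let $\cP(H)$ be the set of pairs $(m,n)$ as above with $m\le H$, so that $\#\cP(H)\sim 2H^2/\pi^2$. Let $N(H)$ be the number of them for which $C_{m,n}$ has a non-trivial rational point.

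\begin{thm}\label{t:main}
There is an absolute constant $\delta>0$ such that
$$
N(H)\ll \frac{H^2}{(\log H)^{\delta}}.
$$
\end{thm}

The question of which faces can occur goes back at least to Leech \cite{leech}, who stated that the ratio $4:3$ is impossible. De Grey, Gibbs and Helm \cite{ggh} excluded many more ratios by checking that certain elliptic curves have rank zero. Peschmann \cite{pes} and Cipollini \cite{cip} have dealt with all $2040$ pairs in $\cP(100)$, for the faces containing the odd edge of a primitive cuboid. These methods treat one ratio at a time, and we know of no earlier unconditional proof that a positive proportion of ratios is excluded. For the geometry of the surface fibred by the curves \eqref{eq:C}, see Stoll and Testa \cite{st}.

Asiryan \cite{as1} has proved a density theorem for the square-free part of $abcy_3/2$. This invariant involves the third edge, and his estimate does not bound $N(H)$. Very recently he has also given a conditional proof that there are only finitely many primitive perfect cuboids \cite{as2}. That conclusion is stronger than Theorem \ref{t:main}, but it takes several newly announced results as hypotheses, among them an effective form of the Mordell conjecture. We use none of these.

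In fact heights of points play no part in our argument, and it yields a statement that no finiteness theorem would supply. For a smooth projective curve $X$ over $\QQ$, let $X\fc$ be the set of adelic points which lift to some twist of every $X$-torsor under a finite group scheme. As in Stoll \cite{stoll}, real points in the same connected component are identified. Stoll's conjecture on finite descent predicts that $X\fc=X(\QQ)$. We say that a property holds for \emph{almost all} pairs if it fails for $O(H^2(\log H)^{-\delta})$ elements of $\cP(H)$, for some $\delta>0$.

\begin{thm}\label{t:adelic}
For almost all pairs, $C_{m,n}\fc$ consists of the sixteen trivial points.
\end{thm}

Theorems \ref{t:main} and \ref{t:adelic} are proved in \S\ref{s:descent} and \S\ref{s:adelic}. A point of $C_{m,n}$ determines several square classes, supported on the primes dividing $abd(a^2-b^2)$ and subject to quadratic residue conditions at the same primes. When the conditions outnumber the unknowns, we show that there are usually only the obvious solutions. Six applications of this principle lead to Fermat's equation $s^2=1-r^4$. That \'etale covers of a varying curve may dominate a fixed curve is familiar from work of Bogomolov and Tschinkel \cite{bt}.

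The principle itself is Theorem \ref{t:sieve} below. Prime factors of moderate size are handled in \S\ref{s:large}, in the spirit of work of Heath-Brown \cite{hb2} and Kane \cite{kane} on Selmer groups. The main difficulty comes from the large prime factors. We treat them by lattices in \S\ref{s:geom} and, when the lattices would be too sparse, by additive combinatorics in \S\ref{s:add}.

\section{The large sieve}\label{s:large}

Put $F=F_1\cdots F_7$, where
$$
(F_1,\dots,F_7)=(m,\ n,\ m+n,\ m-n,\ d,\ a+b,\ a-b).
$$
On $\cP(H)$ the $F_i$ take pairwise coprime values with $0<|F_i|\le 2H^2$, and $F$ is even. The form $F$ has no repeated factor modulo any odd prime. An odd prime $p\mid F$ has \emph{type} $\tau=(i,r)$ if $p\mid F_i$ and $p\equiv r \bmod 8$. Here $r$ can be any odd class if $i\le4$, while $r\in\{1,5\}$ if $i=5$ and $r\in\{1,7\}$ if $i\ge 6$. We give $\tau$ the \emph{weight} $\theta_\tau=\frac14\deg F_i$, so that the types of each $F_i$ have total weight $1$.

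Fix a small $\eta>0$, take $H$ large in terms of $\eta$, and set
$$
\cL=\log\log H,\quad W=e^{(\log H)^{\eta}},\quad Z=e^{(\log H)^{1-\eta}},\quad Y=Z^{\cL^2},\quad \sigma=\frac1{\log Z}.
$$
A prime is \emph{relevant} if it divides $F$ and exceeds $W$. A positive integer is \emph{rough} if all its prime factors exceed $Z$.

For odd $p$ let $\chi_p:\QQ^*\to\FF_2$ send $t$ to the Legendre symbol of $tp^{-v_p(t)}$, written additively. If $V$ is a finite vector space over $\FF_2$, then $v_p$ and $\chi_p$ induce maps $\QQ^*\otimes V\to V$. A \emph{system} consists of such a space $V$, together with subspaces $A_\tau,B_\tau$ for each type $\tau$. Given $(m,n)$, consider the $\xi\in\QQ^*\otimes V$ with $v_p(\xi)=0$ for all $p\nmid F$. We call such a $\xi$ a \emph{solution} if
$$
v_p(\xi)\in A_\tau,\qquad \chi_p(\xi)\in B_\tau
$$
for every $\tau$ and every relevant $p$ of type $\tau$. We call it \emph{balanced} if, for each $i$, the vector $v_p(\xi)$ is the same at all relevant $p\mid F_i$. The system is \emph{overdetermined} if
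$$
\Delta(U):=\sum_\tau\theta_\tau\big(\dim (U\cap A_\tau)+\dim (U\cap B_\tau)-\dim U\big)<0
$$
for every non-zero subspace $U\subseteq V$. When $V=\FF_2$, this says that the types at which $v_p(\xi)$ may be odd weigh less than the types at which $\chi_p(\xi)$ must vanish.

\begin{thm}\label{t:sieve}
Take an overdetermined system with $A_{(i,r)}=0$ for $i\notin I$. Assume either that $I=\{1,2,3,4\}$, or that $V=\FF_2$ and $I$ is $\{1,2,5\}$ or $\{6,7\}$. If $\eta$ is small enough then, for almost all pairs, every solution is balanced.
\end{thm}

The proof occupies this section and the next two. Implied constants may depend on the system but not on $\eta$, although the exponent $\delta$ in ``almost all'' may depend on $\eta$. We write $X\lo X'$ for $X\ll X'(\log H)^{O(\eta)}$.

We need two standard tools. The first is the large sieve \cite[Chapter 12]{serre}, in the following form; compare \cite[\S2]{bd} for the estimation of the sieve sum over primes in progressions. Take a box in $\ZZ$ or $\ZZ^2$ with sides $\gg Z^{1/2}$. For every $p\le Z$, other than the divisors of some positive integer of size $H^{O(1)}$, remove a proportion $\kappa(p)/p+O(p^{-2})$ of the residue classes modulo $p$. Suppose that $\kappa(p)$ is bounded, depends only on $p\bmod 8$, and has mean $\kappa$. Then the proportion of the box that remains is
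\begin{equation}\label{eq:sieve}
\ll \cL^{O(1)}\sigma^{\kappa}.
\end{equation}
The second is that a lattice of determinant $D$ in $\ZZ^2$ contains $O(1+H^2/D)$ primitive vectors of size at most $H$; see \cite[Lemma 2]{hb1}. If $D$ is square-free, or the square of an odd prime, then the primitive vectors with $D\mid F_i$ lie in at most $2^{\omega(D)}$ such lattices.

\begin{lemma}\label{l:anat}
The following hold for almost all pairs.
\begin{enumerate}
\item[(i)] No relevant prime divides $F$ twice. Moreover $F$ has $O(\cL)$ distinct prime factors, of which $O(\eta\cL)$ lie outside $(W,Z]$.
\item[(ii)] $F_1$ has no rough divisor in $[H^{1/2}/Y,2H^{1/2}]$, and $F_6$ has none in $[H/Y,2H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim fails for $\ll\sum_{W<p\le 2H}H^2/p^2\ll H^2/W$ pairs. If $F_i$ has $k$ prime factors in a set $\mathcal Q$, then these form at least $2^{k-1}$ square-free divisors $D\le 2H$. Hence $2^k$ has mean value $\ll\prod(1+2/p)$, the product being over $p\le 2H$ in $\mathcal Q$. This is always $O((\log H)^2)$, and is $O((\log H)^{4\eta})$ if $\mathcal Q$ avoids $(W,Z]$. Markov's inequality now gives (i).

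For (ii) we use Erd\H os's argument for the multiplication table. In the case of $F_1$ put $X=H$ and $f=1$. In the case of $F_6$ put $X=H^2$, and let $f(k)$ be $2^{\omega(k)}$ if all prime factors of $k$ are $\pm1\bmod 8$, and $0$ otherwise. The form takes a value $k\le 2X$ at most $f(k)H^2/X$ times. Indeed $F_6$ is the norm of $m+n+n\sqrt2$, and these elements generate distinct primitive ideals, since the ratio of each to its conjugate lies in $(1,3+2\sqrt2)$.

Let $\Omega(k)$ count the prime factors of $k$ in $(Z,H^{1/4}]$ with multiplicity, and put $g=ft^\Omega$ with $0<t\le 3/2$. By \cite[Chapter 0]{ht}, for $x\ge H^{1/4}$ we have
$$
\sum_{k\le x}g(k)\ll\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big)\ll x(\log H)^{\eta(t-1)},
$$
and we gain a factor $\sigma$ on restricting to rough $k$. Taking $t=3/2$ shows that values with $\Omega(k)>\frac32\eta\cL$ account for $O(H^2(\log H)^{-\eta/10})$ pairs. Now take $t=3/4$. The remaining exceptions to (ii) number at most
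$$
\Big(\frac43\Big)^{3\eta\cL/2}\frac{H^2}{X}
\sum_{\substack{\sqrt X/Y\le D\le 2\sqrt X\\ D\text{ rough}}}g(D)\sum_{k\le 2X/D}g(k)
\ll H^2\cL^2(\log H)^{\eta(\frac32\log\frac43-\frac12)},
$$
and the exponent is negative.
\end{proof}

Let $Q$ be the product of $p^2$ over the odd primes $p\le Z$ dividing $F$. Two pairs lie in the same \emph{cell} if they have the same $Q$ and are congruent modulo $Q$. By Lemma \ref{l:anat} we may discard every cell that contains no pair satisfying (i). Then $Q=Y^{o(1)}$. Put $M=H/Q$. The form $F$ has $10,4,6,8$ projective roots modulo $p\equiv1,3,5,7 \bmod 8$ respectively, so \eqref{eq:sieve} shows that a cell has $\ll\cL^{O(1)}\sigma^7M^2$ elements.

Following Kubilius, we define a random cell by choosing a uniform primitive vector modulo $p^2$, independently for each odd $p\le Z$. Since $3,5,7$ always divide $F$, each non-empty cell has probability $\gg\sigma^7/Q^2$. Therefore
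\begin{equation}\label{eq:mass}
\sum_{\text{cells}}\sigma^7M^2\ll H^2,
\end{equation}
and a set of cells of probability $O((\log H)^{-\delta})$ is avoided by almost all pairs.

Let $P$ be the set of relevant primes up to $Z$, and $T$ the set of those up to $Z^{1/\cL^2}$. By Chernoff's inequality we may assume that each of $P$ and $T$ contains
\begin{equation}\label{eq:count}
(\theta_\tau+O(\eta))\cL
\end{equation}
primes of type $\tau$, for every $\tau$. The next result will identify balanced elements in \S\ref{s:descent}. In it we put $\ell_1=n$ and $\ell_2=\ell_3=\ell_4=m$.

\begin{lemma}\label{l:const}
The following hold for almost all pairs.
\begin{enumerate}
\item[(i)] There are relevant primes of every type $(i,r)$. If $i\le4$, both values of $\chi_p(\ell_i)$ occur among them.
\item[(ii)] Let $i\le 4$. If $\xi\in\QQ^*/\QQ^{*2}$ is balanced, and is a square in $\QQ_p$ for every relevant $p$ of type $(i,1)$, then $\xi$ lies in the group generated by $-1,2,F_1,\dots,F_7$.
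\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the random model. In (ii) we can write $\xi$ as a product of some of $-1$, $2$ and the $F_j$ with $j\ne i$, times an odd square-free $k>0$ composed of primes $p\le W$ dividing $F$. Modulo $F_i$, each such $F_j$ is $\pm1$ or $\pm2$ times a power of $\ell_i$. Thus $\chi_p(k)=0$ for every relevant $p$ of type $(i,1)$ with $\chi_p(\ell_i)=0$.

Condition on the primes up to $W$. There are $\lo1$ possible $k>1$, each with $\log k\lo1$. If $\chi$ is the product of $(\frac k\cdot)$ and a character modulo $8$, then $\chi$ is non-principal and
$$
\sum_{p\le Z}\frac{\chi(p)}p=\log L(1+\sigma,\chi)+O(1)\le\log\log 8k+O(1)\ll\eta\cL .
$$
Hence the primes $p\equiv1\bmod 8$ in $(W,Z]$ with $\chi_p(k)=1$ have reciprocal sum at least $(\frac18-O(\eta))\cL$. Each of them divides $F_i$ and has $\chi_p(\ell_i)=0$ with probability $1/(2p+2)$. The probability that none does is $\lo(\log H)^{-1/16}$, and we sum this over $k$.
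\end{proof}

We return to Theorem \ref{t:sieve}, writing $A_p,B_p$ for the subspaces attached to the type of $p$. Given a cell, let $G$ be the quotient of $V^T$ by the subspace spanned by $\prod_{q\in T}B_q$ and the vectors $(\chi_q(p)u)_{q\in T}$, with $p\in P$ and $u\in A_p$. Let
$$
\pi:\QQ^*\otimes V\to G
$$
be induced by $\xi\mapsto(\chi_q(\xi))_{q\in T}$. For $u\in V$, let $K_u$ be the space of $\phi\in\FF_2^T$ such that $(\phi_qu)_q$ vanishes in $G$. Finally put
$$
\xi_i=\sum_{p\mid F_i,\ p>Z}p\otimes v_p(\xi),
$$
and call $\xi_i$ \emph{mixed} if the vectors $v_p(\xi)$ in this sum are not all equal.

\begin{lemma}\label{l:medium}
There is a constant $\gamma>0$, depending only on the system, such that the following hold for almost all pairs.
\begin{enumerate}
\item[(i)] Every solution in which no $\xi_i$ is mixed is balanced.
\item[(ii)] For each $u\neq0$, the density of $K_u$ in $\FF_2^T$ is at most $(\log H)^{-\gamma}$.
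\end{enumerate}
\end{lemma}

\begin{proof}
Condition again on the primes up to $W$. A solution as in (i) has the shape $\xi=\xi_0+\sum_{p\in P}p\otimes u_p$, where $\xi_0$ is a sum of terms $t\otimes u$ in which $t$ is $-1$, one of the $F_i$, or a prime factor of $F$ up to $W$. There are $\lo1$ such expressions $\xi_0$, and we fix one. Each $u_p$ is then confined to a coset of $A_p$ depending only on the type of $p$. We must bound the probability that there is a solution with some $u_p\ne0$.

Label each $q\in P$ by its type, by whether it lies in $T$, and by $\chi_q(\xi_0)$, the last entry being taken as $0$ if $q^2\mid F$. The label depends only on $q$ and the random vector modulo $q^2$. We claim that, given the labels, the symbols $\chi_q(p)$ for distinct $p,q\in P$ may be treated as uniform and independent, subject only to quadratic reciprocity. The cost is an error $O(W^{-1/7})$ in the probability of any event that depends only on the labels and the symbols.

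To see this, fix $k=\#P\ll\cL$ and a sequence of $k$ labels. Up to a factor at most $1$, the probability in question is a sum over distinct primes $p_1,\dots,p_k$, with weights $g_1(p_1)\cdots g_k(p_k)$ satisfying $0\le g_j(p)\ll1/p$. Expand the indicator function of the event as a multilinear polynomial in the $(\frac{p_i}{p_j})$ with $i<j$. Its coefficients are bounded by $1$, and the constant term gives the probability for uniform symbols. In any other monomial choose one factor $(\frac{p_i}{p_j})$ and fix the remaining primes. By \cite[Lemma 2]{fi}, for bounded coefficients supported on odd integers we have
$$
\sum_{r\le R}\sum_{s\le S}\alpha_r\beta_s\Big(\frac rs\Big)\ll(RS^{5/6}+R^{5/6}S)(\log 3RS)^{7/6}.
$$
After dyadic subdivision this saves a factor $W^{1/6}$. The other primes, the labels and the monomials cost $\exp(O(\cL^2))$ in all, and the claim follows.

Now fix a family $(u_p)$ spanning a subspace $U\ne0$, and choose primes $p_j$ such that the $u_{p_j}$ are a basis of $U$. Condition on all symbols except those between the $p_j$ and the other primes $q\in T$. For these $q$, the vectors
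$$
\chi_q(\xi)=\chi_q(\xi_0)+\sum_{p\in P}\chi_q(p)u_p
$$
are independent, and each is uniform on a coset of $U$. So $\xi$ is a solution with probability $\ll\prod_{q\in T}\#(U\cap B_q)/\#U$. At most $\prod_{p\in P}\#(U\cap A_p)$ families span $U$. By \eqref{eq:count}, their total contribution is $\lo 2^{\Delta(U)\cL}$, which proves (i).

For (ii), choose $\phi\in\FF_2^T$ uniformly. It lies in $K_u$ if and only if there are $u_p\in A_p$ such that $\phi_qu+\sum_p\chi_q(p)u_p\in B_q$ for all $q\in T$. Repeat the argument, with $U$ spanned by $u$ and the $u_p$, and with a basis containing $u$. The expected density of $K_u$ is then $\lo\max_{U\neq 0}2^{\Delta(U)\cL}$, and Markov's inequality completes the proof.
\end{proof}

Fix a cell satisfying Lemma \ref{l:medium}(ii). For $u\neq0$ and $g\in G$ we have
\begin{equation}\label{eq:spread}
\sum_{\substack{1<D\le H^2,\ D\text{ rough}\\ \pi(D\otimes u)=g}}\frac1D\lo(\log H)^{-\gamma}.
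\end{equation}
Indeed $(\chi_q(D))_{q\in T}$ lies in a fixed coset of $K_u$. Thus $D$ lies in a proportion at most $(\log H)^{-\gamma}$ of the classes modulo $\prod_{q\in T}q=Z^{o(1)}$. Since $D>Z$, we may apply \eqref{eq:sieve} to each class in each dyadic interval, and $\sigma\log H\lo1$. Without the condition on $\pi$ the sum is $\lo1$.

Let $E$ be the set of pairs in the cell which satisfy Lemma \ref{l:anat} and have a solution with some $\xi_i$ mixed. Let $R_i$ be the product of the prime factors of $F_i$ exceeding $Z$. Let $G_0\subseteq G$ be generated by the $\pi(t\otimes u)$, where $u\in V$ and $t$ is $-1$, one of the $R_i$, or a prime factor of $F$ up to $W$. Then $\#G_0\lo1$. Moreover $G_0$ is the same for all pairs in $E$, because $P$ and the $\chi_q(F_i)$ are determined by the cell. A solution has $\pi(\xi)=0$, and so
\begin{equation}\label{eq:rel}
\sum_{i\in I}\pi(\xi_i)\in G_0 .
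\end{equation}
By \eqref{eq:mass} and Lemma \ref{l:medium}(i), Theorem \ref{t:sieve} will follow if we show that
\begin{equation}\label{eq:goal}
\#E\lo(\log H)^{-\gamma'}\sigma^7M^2,
\end{equation}
with $\gamma'>0$ independent of $\eta$, after discarding $O(H^2Y^{-1/3})$ pairs from $\cP(H)$.

\section{Geometry of numbers}\label{s:geom}

Here we prove \eqref{eq:goal} when $V=\FF_2$ and $I$ is $\{1,2,5\}$ or $\{6,7\}$. Regard $\xi_i$ as a divisor of $R_i$, let $D_i$ be the smaller of $\xi_i$ and $R_i/\xi_i$, and put $D=\prod_{i\in I}D_i$. Then $D_i\le|F_i|^{1/2}$, so that Lemma \ref{l:anat} and \eqref{eq:rel} give
$$
1<D\le 2H^2/Y,\qquad \omega(D)\ll\eta\cL,\qquad \pi(D)\in G_0 .
$$
Given $D$, the pair $(m,n)$ lies in one of $\lo1$ lattices $\Lambda$ of determinant $D$, obtained by choosing the $D_i$ and a root of $F_i$ modulo each $p\mid D_i$. Let $\lambda_1\le\lambda_2$ be the successive minima of $\Lambda$, so that $\lambda_1\lambda_2\asymp D$.

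We first discard, for all cells at once, the lattices with $\lambda_2>HY^{-1/4}$. A shortest vector $\mathbf v$ of such a lattice has $|\mathbf v|\ll HY^{-3/4}$. Also $F_i(\mathbf v)\ne0$ for $i\in I$. Otherwise $i\in\{1,2\}$ and $D/D_i$ divides $\mathbf v$, whence $\lambda_2\ll D_i\le H^{1/2}$. The prime factors of $D$ are therefore among the $O((\log H)^\eta)$ primes exceeding $Z$ that divide $\prod_{i\in I}F_i(\mathbf v)$. So each $\mathbf v$ arises from $Y^{o(1)}$ lattices. Each of these contains $\ll H^2/D\ll HY^{1/4}/|\mathbf v|$ elements of $\cP(H)$. Summing over $\mathbf v$, we have discarded at most $H^2Y^{-1/2+o(1)}$ pairs.

For the other lattices, write $(m,n)$ in terms of a reduced basis and impose the congruence modulo $Q$. This leaves a box with sides $\asymp M/\lambda_1$ and $\asymp M/\lambda_2$, both exceeding $Z$. Since $D$ is rough, the change of variables is invertible modulo every $p\le Z$ with $p\nmid Q$. By \eqref{eq:sieve}, the cell meets $\Lambda$ in $\lo\sigma^7M^2/D$ points. Summing over $D$ by means of \eqref{eq:spread} gives \eqref{eq:goal}.

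\section{Additive combinatorics}\label{s:add}

We now prove \eqref{eq:goal} when $I=\{1,2,3,4\}$. Each $R_i$ may be divided into more than two parts, so the lattices used above could have determinant far beyond $H^2$. Instead we exploit the fact that an approximate homomorphism from an interval to a group of exponent $2$ is often constant. Results of this kind were proved by Sanders \cite{sanders}. We need a version for polynomials on sifted sets, and we reach it by the differencing method of Gowers \cite{gowers}.

Suppose that $\#E\ge\ve\sigma^7M^2$, where $1/\log H\le\ve\le1$. In this section $X\succeq X'$ means $X\go\ve^{O(1)}X'$. Write the pairs in the cell as $(m_0,n_0)+Q\x$ with $\x\in[0,M]^2$, and regard $E$ as a set of vectors $\x$. For $i\le 4$ we have $F_i(m,n)=f_i+QF_i(\x)$, where $f_i=F_i(m_0,n_0)$. Put $\cA_i=\{F_i(\x):\x\in E\}$. For any bounded number $k$ of distinct integers $h_1,\dots,h_k\ll M$, it follows from \eqref{eq:sieve} that
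\begin{equation}\label{eq:tuples}
\#\{t:\ t+h_1,\dots,t+h_k\in\cA_i\}\lo\sigma^kM .
\end{equation}

For each $i$ and each $t\in\cA_i$, choose independently a uniform random element $\xi_i(t)$ of $\QQ^*\otimes V$ supported on the prime factors of $f_i+Qt$ exceeding $Z$. There are $\lo1$ possibilities each time. Thus a given solution at $\x$ has $\xi_i=\xi_i(F_i(\x))$ for all $i\le 4$ with probability $\go1$. Put $\phi_i(t)=\pi(\xi_i(t))$. By \eqref{eq:rel} and the pigeonhole principle, we can fix the choices and shrink $E$, keeping $\#E\succeq\sigma^7M^2$, in such a way that
\begin{equation}\label{eq:four}
\phi_1(F_1(\x))+\dots+\phi_4(F_4(\x))\ \text{ is constant on } E,
\end{equation}
and such that $\xi_j(F_j(\x))$ is mixed on $E$ for one fixed $j$. We shrink the $\cA_i$ accordingly. The argument is the same for each $j$, so we take $j=4$ and write $\cA=\cA_4$, $\phi=\phi_4$.

We will show that
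\begin{equation}\label{eq:const}
\phi\text{ is constant on a subset of $\cA$ of size }\succeq\sigma M .
\end{equation}
This is enough. Indeed, for $t\in\cA$ write $\xi_4(t)=\sum_{u\in V}D_u\otimes u$, where $\prod_uD_u=R_4$. Let $D_{u_0}$ be the largest factor and put $D=R_4/D_{u_0}$. Then $1<D\le(2H)^{1-1/\#V}$ and
$$
\sum_{u\ne u_0}\pi\big(D_u\otimes(u+u_0)\big)\in\phi(t)+G_0 .
$$
By \eqref{eq:sieve}, there are $\lo\sigma M/D$ elements $t\in\cA$ with $D\mid f_4+Qt$. Given the value of $\phi(t)$, we sum over one factor $D_u>1$ of $D$ using \eqref{eq:spread}, and over the others trivially. It follows that $\phi$ takes each value $\lo(\log H)^{-\gamma}\sigma M$ times. Comparison with \eqref{eq:const} gives $\ve^{O(1)}\lo(\log H)^{-\gamma}$, and hence \eqref{eq:goal}.

For $\h\in\ZZ^k$, let $\cA(\h)$ be the set of $t$ such that $t+\omega\cdot\h\in\cA$ for every $\omega\in\{0,1\}^k$. On this set define $\phi_\h(t)=\sum_\omega\phi(t+\omega\cdot\h)$. Then \eqref{eq:const} is the case $k=0$ of the following statement.
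\begin{itemize}
\item[$(*_k)$] For $\succeq M^k$ vectors $\h\in\ZZ^k$, the function $\phi_\h$ is constant on a subset of $\cA(\h)$ of size $\succeq\sigma^{2^k}M$.
\end{itemize}
Since $M=H^{1-o(1)}$, we may always ignore the $O(M^{k-1})$ vectors $\h$ for which two of the sums $\omega\cdot\h$ coincide.

We begin with $(*_3)$. Let $\mathbf e_i$ be a primitive integer zero of $F_i$. Let $E_k$ be the set of $(\x,h_1,\dots,h_k)$ such that all $2^k$ points $\x+\sum_{i\le k}\omega_ih_i\mathbf e_i$ lie in $E$. For $k\le2$, the image of $E_k$ under $(\x,\h)\mapsto(F_{k+1}(\x),\h)$ has size $\lo\sigma^{2^k}M^{k+1}$, by \eqref{eq:tuples}. Ordered pairs with the same image correspond to elements of $E_{k+1}$. Cauchy's inequality therefore gives in turn
$$
\#E_1\succeq\sigma^{13}M^3,\qquad\#E_2\succeq\sigma^{24}M^4,\qquad\#E_3\succeq\sigma^{44}M^5 .
$$
On summing \eqref{eq:four} over the eight points attached to an element of $E_3$, the terms $\phi_1,\phi_2,\phi_3$ cancel. Hence $\phi_{\h'}(t)=0$, where $t=F_4(\x)$ and $h_i'=F_4(\mathbf e_i)h_i$.

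Given $(t,\h)$, the vector $\x$ runs over a line in the direction $\mathbf e_4$, with parameter $s$, say. At the eight points, the values of $F_1,F_2,F_3$ on the cell give $12$ linear polynomials in $s$, and those of $F_5,F_6,F_7$ give $24$ quadratic polynomials. None of these values has a prime factor $p\le Z$ with $p\nmid2Q$. Over $\mathbb C$, the product of the $36$ polynomials splits into pairwise non-proportional affine linear functions of $(s,t,\h)$, each involving $s$. It is therefore separable in $s$, except for $O(M^3)$ choices of $(t,\h)$, which account for only $O(M^4)$ elements of $E_3$. In all other cases \eqref{eq:sieve} applies with $\kappa=36$, on omitting the primes that divide the discriminant, and leaves $\lo\sigma^{36}M$ values of $s$. So $\succeq\sigma^8M^4$ different $(t,\h)$ occur. In view of \eqref{eq:tuples}, this proves $(*_3)$.

It remains to deduce $(*_k)$ from $(*_{k+1})$. Put $\alpha=\sigma^{2^k}$. For $\succeq M^k$ vectors $\h$, there is a set $\mathcal H$ of $\succeq M$ integers $h\ll M$, and a map $\beta:\mathcal H\to G$, with the following property. Every $h\in\mathcal H$ has $\succeq\alpha^2M$ representations
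$$
h=t'-t,\qquad t,t'\in\cA(\h),\qquad\phi_\h(t)+\phi_\h(t')=\beta(h).
$$
Regard these pairs $(t,t')$ as the edges of a bipartite graph. It has $\lo\alpha M$ vertices and $\succeq\alpha^2M^2$ edges, and so $\succeq\alpha^4M^4$ four-cycles, by Cauchy's inequality. Each cycle gives an additive quadruple in
$$
\Gamma=\{(h,\beta(h)):h\in\mathcal H\}\subset\ZZ\times G,
$$
and the quadruple determines the cycle up to translation. By \eqref{eq:tuples}, a quadruple arises from $\lo\alpha^4M$ cycles, apart from $O(M^2)$ degenerate quadruples which account for $O(M^3)$ cycles. Thus $\Gamma$ has $\succeq M^3$ additive quadruples.

The Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality \cite[\S\S2.5, 6.5]{tv} show that a set $\Gamma$ with $(\#\Gamma)^3/K$ additive quadruples has a subset $\Gamma'$ with
$$
\#\Gamma'\gg K^{-O(1)}\#\Gamma,\qquad\#(\Gamma'+\Gamma'+\Gamma')\ll K^{O(1)}\#\Gamma .
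$$
Since $2G=0$, the sumset contains $(h+2h',\beta(h))$ for all $h,h'$ occurring in $\Gamma'$. Hence $\beta$ takes $O(K^{O(1)})$ values on $\Gamma'$, and some value is taken $\succeq M$ times. There are $\succeq\alpha^2M^2$ edges carrying this value, so some vertex lies on $\succeq\alpha M$ of them. The function $\phi_\h$ is constant on their other endpoints. This proves $(*_k)$, and completes the proof of Theorem \ref{t:sieve}.

\section{A descent argument}\label{s:descent}

We turn to Theorem \ref{t:main}. Let $(m,n)$ satisfy Lemmas \ref{l:anat} and \ref{l:const}, and the conclusion of Theorem \ref{t:sieve} for the six systems described below, with one sufficiently small $\eta$. Almost all pairs do so. Suppose that \eqref{eq:C} has a solution in positive rationals. We will contradict Fermat's theorem that $s^2=\pm(r^4-1)$ has no rational solution with $rs\ne0$.

Write $\sim$ and $\sim_p$ for equality modulo squares in $\QQ^*$ and $\QQ_p^*$. From now on, $p$ denotes a prime which either is relevant or does not divide $F$. Thus $p$ is odd and $p^2\nmid F$. We put $v=v_p$ and $\nu=v(c)$, and congruences are modulo $p$ unless another modulus is shown.

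We will often use the following elementary facts. Suppose that $v(s^2-t^2)=2k$. If $v(s)\ge k$ then $v(s\pm t)=k$. If $v(s)<k$ then $t/s\equiv1$ or $-1$, and $v(s+t)$ is $v(s)$ or $2k-v(s)$ accordingly. If moreover $s^2-t^2\sim_p1$, then $s+t\sim_ps-t$, and both are $\sim_p2s$ when $v(s)<k$.

Lemma \ref{l:const} has the following consequence.
\begin{itemize}
\item[$(\dagger)$] Let $\xi>0$ be rational, with $v(\xi)$ even for every $p$. If $\xi\sim_p1$ for all $p\equiv1\bmod4$ dividing $a$, or for all those dividing $b$, then $\xi\sim1$.
\end{itemize}
Indeed $\xi\sim1$ or $2$, and a prime $p\equiv5\bmod 8$ excludes the latter.

Put $y_0=c$ and $u_{ij}=y_i+y_j$. We have
$$
y_1^2-y_0^2=y_3^2-y_2^2=a^2,\qquad y_2^2-y_0^2=y_3^2-y_1^2=b^2 .
$$
Let $x=u_{01}u_{23}/a^2=u_{01}/(y_3-y_2)$, so that $x>1$. Then
\begin{equation}\label{eq:x}
\frac{x-1}{x+1}=\frac{u_{02}-b^2/u_{13}}{u_{13}-b^2/u_{02}}=\frac{u_{02}}{u_{13}} .
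\end{equation}

\begin{lemma}\label{l:one}
We have $x\sim a$ and $x^2-1\sim mn$. Moreover $\nu\ge1$ whenever $p\mid ab$.
\end{lemma}

\begin{proof}
Let $V$ be spanned by $e_1,\dots,e_4$, subject to the single relation $e_1+\dots+e_4=0$. We claim that
$$
\xi=u_{01}\otimes e_1+u_{23}\otimes e_2+u_{02}\otimes e_3+u_{13}\otimes e_4
$$
is a solution of the system below. Each row has weight $1$, and the relations listed imply that $\chi_p(\xi)\in B_p$.
$$
\begin{array}{l|c|c|c}
\quad p&A_p&\text{relations}&B_p\\ \hline
p\mid a,\ p\equiv1\ (4)&\langle e_1,e_2\rangle&u_{02}\sim_pu_{13}&\langle e_1,e_2\rangle\\
p\mid a,\ p\equiv3\ (4)&\langle e_1\rangle&&V\\
p\mid b,\ p\equiv1\ (4)&\langle e_3,e_4\rangle&u_{01}\sim_pu_{23}&\langle e_3,e_4\rangle\\
p\mid b,\ p\equiv3\ (4)&\langle e_3\rangle&&V\\
p\mid d&0&u_{01}\sim_pu_{13},\ u_{23}\sim_pu_{02}&\langle e_1+e_4\rangle\\
p\mid a^2-b^2,\ p\equiv1\ (8)&0&u_{01}\sim_pu_{02},\ u_{23}\sim_pu_{13}&\langle e_1+e_3\rangle\\
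p\mid a^2-b^2,\ p\equiv7\ (8)&0&u_{23}\sim_pu_{13}&\langle e_1,e_3\rangle
\end{array}
$$

If $\nu<0$, then $u_{ij}\sim_p2y_j$ for each of the four pairs, and $y_j/c\equiv\pm1$. So $v_p(\xi)=0$ and the relations hold.

Suppose that $\nu\ge0$. Then $u_{01},u_{23}$ are units unless $p\mid a$, and $u_{02},u_{13}$ are units unless $p\mid b$. If $p\mid a$, then $v(u_{01})$ is odd exactly when $\nu\ge1$. Also $v(u_{23})$ is odd exactly when $y_2\equiv0$, which requires $p\equiv1\bmod4$. The case $p\mid b$ is symmetrical. For the relations, recall that $y_j-y_i\sim u_{ij}$ for the four pairs, and use the following congruences between units:
$$
\begin{array}{ll}
u_{13}\equiv\pm(y_2\pm y_0)&\text{if }p\mid a,\\
u_{23}\equiv\pm(y_1\pm y_0)&\text{if }p\mid b,\\
u_{13}\equiv y_1\pm y_0,\quad u_{23}\equiv y_2\pm y_0&\text{if }p\mid d,\\
u_{13}\equiv y_3\pm y_2,\quad u_{01}\equiv\pm(y_2\pm y_0)&\text{if }p\mid a^2-b^2.
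\end{array}
$$
This proves the claim. From the table,
\begin{align*}
\Delta(U)+5\dim U={}&2\dim(U\cap\langle e_1,e_2\rangle)+2\dim(U\cap\langle e_3,e_4\rangle)\\
&+\dim(U\cap\langle e_1,e_3\rangle)+\#(U\cap\{e_1,e_3,e_1+e_3,e_1+e_4\}).
\end{align*}
The right hand side is at most $4$, $9$, $14$ when $\dim U=1,2,3$ respectively. So the system is overdetermined, and $\xi$ is balanced.

It follows that $x\sim u_{01}u_{23}$ is balanced, with $v(x)$ even unless $p\mid a$. Also $x\sim_p1$ for $p\mid b$ with $p\equiv1\bmod4$. Lemma \ref{l:const}(ii) gives $x\sim k(m+n)^\alpha(m-n)^\beta$, with $k\in\{1,2\}$ and $\alpha,\beta\in\{0,1\}$. For $p\mid n$ this is congruent to $km^{\alpha+\beta}$, so Lemma \ref{l:const}(i) forces $k=1$ and $\alpha=\beta$. Thus $x\sim1$ or $a$. In the same way, using $p\mid m-n$, we find that $x^2-1\sim u_{02}u_{13}\sim1$ or $mn$.

Take $p\mid d$ with $p\equiv5\bmod8$. Then $x\sim_px^2-1$ by the table, while $a\equiv2m^2$ and $mn\equiv(m+n)^2/2$ are non-residues. So either $x\sim x^2-1\sim1$, contrary to Fermat's theorem, or $x\sim a$ and $x^2-1\sim mn$.

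Finally, each of $m\pm n$ has a relevant factor $p\equiv3\bmod4$, at which $v_p(\xi)$ must now be $e_1$. Since $\xi$ is balanced, $v_p(\xi)=e_1$ for all $p\mid a$, and so $\nu\ge1$. The same argument applies to $b$.
\end{proof}

We now change coordinates. Put
$$
z_0=1,\quad z_1=y_1/a,\quad z_2=y_2/b,\quad z_3=y_3/d,\qquad w_{ij}=z_i+z_j .
$$
Then $z_j^2-z_0^2$ is $(c/a)^2$, $(c/b)^2$, $(c/d)^2$ for $j=1,2,3$ respectively, and
$$
z_1^2-z_3^2=\Big(\frac{bc}{ad}\Big)^2,\quad z_2^2-z_3^2=\Big(\frac{ac}{bd}\Big)^2,\quad z_2^2-z_1^2=(a^2-b^2)\Big(\frac c{ab}\Big)^2 .
$$
Hence $v(z_i^2-z_j^2)-2\nu$ vanishes if $p\nmid F$, and otherwise takes the following values.
$$
\begin{array}{l|rrrrrr}
\quad ij&01&02&03&12&13&23\\ \hline
p\mid a&-2&0&0&-2&-2&2\\
p\mid b&0&-2&0&-2&2&-2\\
p\mid d&0&0&-2&0&-2&-2\\
p\mid a^2-b^2&0&0&0&1&0&0
\end{array}
$$
If $\nu\ge1$, then the $z_i$ are integral at $p$, and $z_i^2\equiv z_j^2$ with $i\neq j$ only when both are $\equiv 1$. Consequently
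\begin{equation}\label{eq:pos}
v(w_{ij})=\begin{cases}v(z_i^2-z_j^2),&\text{if }z_i\equiv-z_j,\\0,&\text{otherwise,}\end{cases}\qquad(\nu\ge1),
\end{equation}
and similarly for $z_i-z_j$. On the other hand,
\begin{equation}\label{eq:neg}
v(w_{ij})=\nu\qquad(\nu\le0,\ p\nmid abd),
\end{equation}
except that $v(w_{12})$ may be $\nu+1$ when $p\mid a^2-b^2$.

\begin{lemma}\label{l:two}
The six numbers $w_{ij}$ lie in the same square class. Moreover $\nu\ge1$ whenever $p\mid d$.
\end{lemma}

\begin{proof}
For $p\mid a$ we have $\nu\ge1$ and
\begin{equation}\label{eq:wa}
w_{01}\sim_pw_{12}\sim_pw_{13},\qquad w_{02}\sim_pw_{23}\sim_p2z_2,\qquad w_{03}\sim_p2z_3 .
\end{equation}
Indeed, if $\nu=1$ the first three numbers are units congruent to $z_1\pm1$, and if $\nu\ge2$ they are all $\sim_p2z_1$. The other relations are immediate. For $p\mid b$ the same holds with the indices $1$ and $2$ exchanged.

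Let $\xi=w_{01}w_{13}$. By \eqref{eq:pos} and \eqref{eq:neg}, $v(\xi)$ is even unless $p\mid d$ and $\nu\le0$, in which case it equals $2\nu-1$. Also $\xi\sim_p1$ for all $p\mid a$. The weights are $1$ and $2$, so $\xi$ is balanced, by Theorem \ref{t:sieve}. Hence $\xi\sim kd^\alpha$, with $k\in\{1,2\}$ and $\alpha\in\{0,1\}$. At a prime $p\equiv5\bmod8$ dividing $n$ we have $\xi\sim_p1$ and $d\equiv m^2$, so $k=1$. At such a prime dividing $a$ we have $d\equiv2m^2$, so $\alpha=0$. Thus $\xi\sim1$, and $\nu\ge1$ for all $p\mid d$.

We can now apply $(\dagger)$ to $w_{01}w_{03}$, $w_{02}w_{03}$ and $w_{02}w_{23}$, using \eqref{eq:wa} and its analogue for $b$. So the $w_{ij}$ other than $w_{12}$ lie in one class.

Finally let $\xi=w_{01}w_{12}\sim w_{02}w_{12}$. Then $v(\xi)$ is even unless $p\mid a^2-b^2$, and $\xi\sim_p1$ for all $p\mid ab$. The weights are $2$ and $4$. So $\xi$ is balanced, and $\xi\sim k(a+b)^\alpha(a-b)^\beta$, with $k\in\{\pm1,\pm2\}$ and $\alpha,\beta\in\{0,1\}$. The primes $p\mid n$ have $a\pm b\equiv m^2$, and show that $k=1$. The primes $p\mid m-n$ have $a\pm b\equiv\pm2m^2$, and show that $\alpha=\beta=0$.
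\end{proof}

\begin{lemma}\label{l:three}
We have $z_2\equiv z_3$ if $p\mid a$, and $z_1\equiv z_3$ if $p\mid b$. If $p\mid d$ and $p\equiv5\bmod8$, then $z_1\equiv z_2$.
\end{lemma}

\begin{proof}
In each case the two numbers are congruent up to sign. If $p\mid d$ and $z_1\equiv-z_2$, then $w_{12}\sim_p(a^2-b^2)\cdot 2z_2\sim_p2w_{02}$. By Lemma \ref{l:two} this is impossible for $p\equiv5\bmod8$. Likewise \eqref{eq:wa} and Lemma \ref{l:two} give the first two assertions when $p\equiv3\bmod4$.

For the remaining primes put
$$
x_0=\frac a{d-b}=\frac{m+n}{m-n},\qquad\xi=\frac{x+1}{x_0+1}.
$$
Lemma \ref{l:one} gives $x\sim x_0$ and $x^2-1\sim x_0^2-1$. If $p\nmid ab$, then $v(x)$ and $v(x^2-1)$ are even, and hence so are $v(x+1)$ and $v(\xi)$. For $p\mid ab$ we claim that $\xi\sim_p1$ if the asserted congruence holds, and that $v(\xi)$ is odd if it fails.

Let $p\mid a$. Then $v(x)=\mp1$ according as $y_3\equiv\pm y_2$, and $v(x_0)=\mp1$ according as $d\equiv\pm b$. So $z_2\equiv z_3$ exactly when these valuations agree. If both are $1$ then $\xi\equiv1$. If both are $-1$ then $\xi\sim_px/x_0\sim1$. If they differ then $v(\xi)=\pm1$.

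Let $p\mid b$, and compare \eqref{eq:x} with $(x_0-1)/(x_0+1)=b/(a+d)$. Both have valuation $\pm1$, and the valuations agree exactly when $z_1\equiv z_3$. If both are $1$, then $x\equiv x_0\equiv1$ and $\xi\equiv1$. If both are $-1$, then $x\equiv x_0\equiv-1$ and $\xi\sim(x-1)/(x_0-1)\equiv1$. If they differ then $v(\xi)=\pm1$. This proves the claim.

If $p\mid d$, then $y_0\equiv y_3\equiv0$, so that $x\equiv\pm x_0$ and $x_0^2\equiv-1$. Since $(1+x_0)(1-x_0)\equiv2$, we have $\xi\sim_p1$ when $p\equiv1\bmod8$.

Thus $v(\xi)$ can be odd only for $p\mid ab$ with $p\equiv1\bmod4$, which has weight $2$. We have $\xi\sim_p1$ for $p\mid ab$ with $p\equiv3\bmod4$, and for $p\mid d$ with $p\equiv1\bmod8$, which together have weight $5/2$. So $\xi$ is balanced. Each linear form has a relevant factor $p\equiv3\bmod4$, and therefore $v(\xi)$ is always even.
\end{proof}

We can now finish the proof. Replacing $z_0$ by $-1$ leaves the $w_{ij}$ positive and in the same square class, and does not affect \eqref{eq:pos} or \eqref{eq:neg}. Fix a relevant prime $p_0\equiv5\bmod8$ dividing $d$, and choose the sign of $z_0$ so that $z_0\equiv z_1\equiv z_2\bmod{p_0}$. By Lemma \ref{l:two} there is a rational $\rho>0$ such that
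\begin{equation}\label{eq:rho}
\rho^2=\frac{w_{03}w_{12}}{w_{02}w_{13}},\qquad
1-\rho^2=\frac{(z_1-z_0)(z_2-z_3)}{w_{02}w_{13}}\sim\frac{w_{01}w_{23}}{w_{02}w_{13}}\sim1 .
\end{equation}
We will show that $\rho$ is a square. Its local behaviour can be read off from \eqref{eq:pos}, \eqref{eq:neg} and Lemma \ref{l:three}.

\begin{enumerate}
\item[(a)] \emph{If $p\nmid abd$ then $v(\rho)$ is even.} By Lemma \ref{l:two}, the valuation of $w_{12}$ has the same parity as the others. So if $\nu\le0$, every $v(w_{ij})$ equals $\nu$. If $\nu\ge1$, then $v(w_{ij})$ is $2\nu$ or $0$ according as $z_iz_j\equiv-1$ or $1$. Hence $v(w_{03}w_{12})\equiv v(w_{02}w_{13})\bmod4$.

\item[(b)] \emph{If $p\mid a$ then $\rho\equiv\pm1$.} We have $v(z_2-z_3)=2\nu+2$, $v(w_{02})\le2\nu$ and $v(w_{13})\le2\nu-2$. If the last two valuations are both positive, then $z_1\equiv z_0$ and $v(z_1-z_0)=2\nu-2$. In every case $v(1-\rho^2)>0$.

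\item[(c)] \emph{If $p\mid b$ then $\rho\equiv\pm1$ or $0$.} We have $v(w_{13})=0$ and $v(w_{02})\le2\nu-2$. One of $z_1-z_0$ and $w_{03}$ has valuation $2\nu$.

\item[(d)] \emph{If $p\mid d$ and $p\equiv5\bmod8$, then $\rho\equiv\pm1$ when $z_0\equiv z_1$, and otherwise $v(\rho)$ is odd and negative.} In the first case $v(z_1-z_0)=2\nu$, $v(w_{02})=0$ and $v(w_{13})\le2\nu-2$. In the second case $v(w_{02})=2\nu$, $v(w_{12})=0$ and $v(w_{03}/w_{13})=\pm(2\nu-2)$. So $v(\rho)$ is $-1$ or $1-2\nu$.
\end{enumerate}

Put $\psi=2(1+\rho)$, so that $\psi\sim2(1-\rho)$ by \eqref{eq:rho}. If $v(\rho)\ge0$, then one of $1\pm\rho$ is a unit and $v(\psi)$ is even. Otherwise $v(\psi)=v(\rho)$. Hence $v(\psi)$ is even unless $p\mid d$, while $\psi\sim_p1$ for all $p\mid a$, by (b). The weights are $1$ and $2$, so $\psi$ is balanced. Its valuation at $p_0$ is even, by (d), and so $(\dagger)$ gives $\psi\sim1$.

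This excludes the second alternative in (d). It also shows that the case $\rho\equiv0$ in (c), in which $\psi\equiv2$, requires $p\equiv\pm1\bmod8$. So $v(\rho)$ can be odd only if
$$
p\mid b,\ p\equiv\pm1\bmod8\qquad\text{or}\qquad p\mid d,\ p\equiv1\bmod8 .
$$
These types have weight $3/2$. On the other hand $\rho\sim_p1$ if
$$
p\mid a,\ p\equiv1\bmod4\qquad\text{or}\qquad p\mid bd,\ p\equiv5\bmod8,
$$
and these types have weight $2$. Theorem \ref{t:sieve}, with $I=\{1,2,5\}$, shows that $\rho$ is balanced. Each of $m,n,d$ has a relevant factor $p\equiv5\bmod8$, so $v(\rho)$ is always even. By $(\dagger)$ we have $\rho=r^2$ for some $r\in\QQ^*$. Now \eqref{eq:rho} says that $1-r^4$ is a non-zero square, which is the required contradiction. This proves Theorem \ref{t:main}.

\section{Adelic points}\label{s:adelic}

To prove Theorem \ref{t:adelic} we use two results of Stoll about a smooth projective geometrically connected curve $X$ over $\QQ$. First, given an $X$-torsor under a finite group scheme, every point of $X\fc$ lifts to $X'\fc$ for some twist $X'$ of the torsor \cite[Proposition 5.17]{stoll}. Secondly, $X\fc=X(\QQ)$ if $X$ has a non-constant map to an elliptic curve whose Mordell--Weil and Tate--Shafarevich groups are finite \cite[Theorem 8.6]{stoll}. The curves $s^2=\pm(r^4-1)$ are models of $y^2=x^3+4x$, for which both groups are finite \cite{rubin}.

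Let $(P_v)\in X\fc$, and suppose that $f\in\QQ(X)^*$ has even order at every point. Then $(P_v)$ lifts to the \'etale double cover $t^2=[f]f$ for a unique class $[f]\in\QQ^*/\QQ^{*2}$. For each place $v$, the values of $f$ on a punctured neighbourhood of $P_v$ lie in the local square class of $[f]$. In particular $[f]$ is multiplicative in $f$. If $[f]=1$, then either $f$ is already a square or the cover $t^2=f$ is geometrically connected. In the latter case the first result allows us to replace $X$ by this cover.

Now take $(m,n)$ as in \S\ref{s:descent} and $(P_v)\in C_{m,n}\fc$. After moving the real point within its component and changing the signs of the coordinates, we may assume that $c,y_1,y_2,y_3$ are finite and positive there. The square classes considered in \S\ref{s:descent} are those of the ratios of $u_{01},u_{23},u_{02},u_{13}$, the ratios of the $w_{ij}$, and $x+1$, followed by $\psi$ and $\rho$ on the cover where $\rho$ is defined. All these functions have even order everywhere, since our calculations for $p\nmid F$ apply equally to any discrete valuation of the function field that is trivial on $\QQ$.

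Replace the square class of each such function $f$ by $[f]$, and choose the sign of $\rho$ to make it positive at the real point. The calculations at a prime $p$ use only the equations \eqref{eq:C} over $\QQ_p$ and the local images of the classes already found. They therefore hold throughout a small punctured neighbourhood of $P_p$. Theorem \ref{t:sieve} and Lemma \ref{l:const} are applied only to the global classes. So the argument of \S\ref{s:descent}, up to the two appeals to Fermat's theorem, shows that
$$
[x]=[x^2-1]=1\qquad\text{or}\qquad[\rho]=[1-\rho^2]=1 .
$$
In either case $(P_v)$ lifts to $X\fc$ for a cover $X$ with a non-constant map to $s^2=\pm(r^4-1)$. By the second result it is a rational point, and by \S\ref{s:descent} it is trivial. This completes the proof of Theorem \ref{t:adelic}.

\begin{thebibliography}{99}

\bibitem{as1} V. Asiryan, Finiteness in square classes and weighted zero density of perfect cuboids. arXiv:2609.38650.

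\bibitem{as2} V. Asiryan, An explicit conditional height bound for perfect cuboids. arXiv:2612.17510.

\bibitem{bt} F. Bogomolov and Y. Tschinkel, Unramified correspondences. \emph{Contemp. Math.} \textbf{300} (2002), 17--25.

\bibitem{bd} T.D. Browning and R. Dietmann, Solubility of Fermat equations. \emph{Contemp. Math.} \textbf{493} (2009), 99--106.

\bibitem{cip} R. Cipollini, Elimination of Ren\'e Peschmann's 968 remaining hard fibers for the perfect cuboid problem. arXiv:2609.14526.

\bibitem{fi} J. Friedlander and H. Iwaniec, Ternary quadratic forms with rational zeros. \emph{J. Th\'eor. Nombres Bordeaux} \textbf{22} (2010), 97--113.

\bibitem{gowers} W.T. Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four. \emph{Geom. Funct. Anal.} \textbf{8} (1998), 529--551.

\bibitem{ggh} A. de Grey, P. Gibbs and L. Helm, Novel required properties of, and efficient algorithms to seek, perfect cuboids. arXiv:2401.06784.

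\bibitem{ht} R.R. Hall and G. Tenenbaum, \emph{Divisors}. Cambridge Univ. Press, 1988.

\bibitem{hb1} D.R. Heath-Brown, Diophantine approximation with square-free numbers. \emph{Math. Z.} \textbf{187} (1984), 335--344.

\bibitem{hb2} D.R. Heath-Brown, The size of Selmer groups for the congruent number problem. \emph{Invent. Math.} \textbf{111} (1993), 171--195.

\bibitem{kane} D. Kane, On the ranks of the 2-Selmer groups of twists of a given elliptic curve. \emph{Algebra Number Theory} \textbf{7} (2013), 1253--1279.

\bibitem{leech} J. Leech, The rational cuboid revisited. \emph{Amer. Math. Monthly} \textbf{84} (1977), 518--533.

\bibitem{pes} R. Peschmann, A torsion-intersection proof of perfect-cuboid nonexistence on 1,072 explicit master-tuple fibers. arXiv:2604.28072.

\bibitem{rubin} K. Rubin, Tate--Shafarevich groups and $L$-functions of elliptic curves with complex multiplication. \emph{Invent. Math.} \textbf{89} (1987), 527--559.

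\bibitem{sanders} T. Sanders, Almost homomorphisms between the Boolean cube and groups of prime order. arXiv:1804.03192.

\bibitem{serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}. Vieweg, 1989.

\bibitem{stoll} M. Stoll, Finite descent obstructions and rational points on curves. \emph{Algebra Number Theory} \textbf{1} (2007), 349--391.

\bibitem{st} M. Stoll and D. Testa, Curves on the surface of cuboids. arXiv:1009.0388.

\bibitem{tv} T. Tao and V.H. Vu, \emph{Additive combinatorics}. Cambridge Univ. Press, 2006.

\end{thebibliography}

\end{document}
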